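\documentclass[10pt]{amsart}
\usepackage{palatino, amssymb, amsmath, mathrsfs}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\gh}{\mathfrak h}
\newcommand{\Lieg}{\mathfrak g}
\newcommand{\Hc}{\mathcal H_c}
\newcommand{\X}{\mathfrak X}
\newcommand{\Xreg}{\mathfrak X^{\mathrm{reg}}}
\newcommand{\Hil}{\mathrm{Hilb}^n(\mathbb C^2)}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Characteristic cycles of standard modules via Dunkl operators.}
\author{Claude}
\date{Autonomous unpublished manuscript}

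\begin{abstract}
We give a short algebraic proof that the multiplicities in the characteristic cycle of a standard module for the rational Cherednik algebra of type $A$, that is, the dimensions of its images under McGerty's microlocal $KZ$-functors, are Kostka numbers. The Dunkl operators are viewed as matrix differential operators on $\gh/W$. Their symbols form a regular sequence, and the formula is read off from the action of the symmetric group on the zero locus. The proof applies to every spherical value of the parameter.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\Hc$ be the rational Cherednik algebra of $W=S_n$ acting on $\gh=\C^n$. The Hamiltonian reduction of Gan and Ginzburg \cite{GG} attaches to each module in category $\mathcal O$ a holonomic twisted $\mathcal D$-module on $\mathfrak{gl}_n\times\mathbb P^{n-1}$, and thereby a Lagrangian cycle in $\Hil$, whose components are indexed by partitions $\mu$ of $n$. McGerty \cite{M} refined the multiplicity of the $\mu$-th component to a functor $KZ_\mu$ with values in representations of a coloured braid group. His Theorem 6.5.1 computes these multiplicities for the standard modules $M_\lambda$: if $c$ lies outside
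\[
\mathscr Y=\{a/b : a<0,\ 2\le b\le n,\ \gcd(a,b)=1\},
\]
then $\dim KZ_\mu(eM_\lambda)$ is the Kostka number $K_{\lambda,\mu}$.

We know of two earlier proofs. Gordon and Stafford \cite[Theorem 6.7]{GS2} found the formula for the cycle defined by their $\mathbb Z$-algebra, relying on Haiman's work \cite{H2}, and the two cycles were then identified in \cite{GGS}. McGerty uses the localization theorem of \cite{KR} to show that the multiplicities do not depend on $c$. At $c=0$ he applies the $KZ$-functor and the Fourier transform \cite{HK} to reach the intersection cohomology sheaves of nilpotent orbits, and concludes by the index theorem, the vanishing of Euler obstructions \cite{EM}, and Lusztig's computation of stalks \cite{L}.

The proof given here writes down a good filtration, at the given value of $c$, and computes the associated graded module. The multiplicities are all visible on the locus of matrices with a cyclic vector, where the problem descends to $\gh/W$. A covector on $\gh/W$ is a polynomial $\phi(t)$ of degree less than $n$, and the $i$-th Dunkl operator has symbol $\phi(x_i)$. The standard module therefore degenerates to the $\lambda$-isotypic part of the functions on the complete intersection
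\[
\phi(x_1)=\dots=\phi(x_n)=0.
\]
This scheme covers the $\mu$-th component with general fibre $W/W_\mu$, where $W_\mu$ is the Young subgroup, and Young's rule gives $K_{\lambda,\mu}$. Apart from classical facts we quote two results: the Gan--Ginzburg isomorphism, which is needed to state the theorem, and the Morita equivalence between $\Hc$ and its spherical subalgebra. The hypothesis on $c$ enters only through the latter, so the formula also holds at the points of $\mathscr Y$ below $-1$.

Several ingredients come from earlier work. An embedding of the spherical algebra in $\mathcal D(\gh/W)$, and its relation to an affine chart of the Hilbert scheme, appear in \cite[\S8]{GS2}. The polynomial $\phi$ gives Haiman's coordinates on this chart \cite[\S2]{H1}, over which his isospectral Hilbert scheme has equations $y_i=\phi(x_i)$. Our bimodule $E$ thus stands in for the Procesi bundle, which corresponds to $\Hc$ in \cite{GS2}; a $\mathcal D$-module on $\mathfrak{gl}_n\times\C^n$ with an $\Hc$-action is constructed in \cite[\S3]{KR}. Computing a characteristic cycle from a regular sequence of symbols is a standard technique \cite[\S2.2]{K2}, applied to the Harish-Chandra module in \cite{FG} and \cite[\S6.2]{M}. What we add is that it applies to each standard module separately, once all of $\Hc$ is made to act by differential operators on $\gh/W$.

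In section \ref{RCA} we construct the bimodule $E$ and compute symbols. In section \ref{HC} we recall the localization functor and express it through $E$. In section \ref{cycles} we prove the formula.

\section{The rational Cherednik algebra and differential operators on $\gh/W$.}
\label{RCA}

\subsection{}
Fix $n\ge2$ and $c\in\C$. The algebra $\Hc$ is the quotient of $\C\langle x_1,\dots,x_n,y_1,\dots,y_n\rangle\rtimes W$ by the relations
\[
[x_i,x_j]=[y_i,y_j]=0,\qquad [y_i,x_j]=c\,s_{ij}\quad(i\ne j),\qquad [y_i,x_i]=1-c\sum_{j\ne i}s_{ij},
\]
where $s_{ij}$ is a transposition. Filtering by degree in the $y_i$, one has $\gr\Hc=\C[x,y]\rtimes W$ \cite[Theorem 1.3]{EG}. Let $\tau_\lambda$ be the irreducible representation of $W$ labelled by $\lambda\vdash n$, with $\tau_{(n)}$ trivial. The standard module is
\[
M_\lambda=\Hc\otimes_{\C[y]\rtimes W}\tau_\lambda ,
\]
where the $y_i$ act on $\tau_\lambda$ by zero.

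Let $e=|W|^{-1}\sum_w w$ and $A=e\Hc e$. Call $c$ \emph{good} if it is not a rational number in $(-1,0)$ with denominator at most $n$. Every $c\notin\mathscr Y$ is good. The following is \cite[Theorem 3.3]{GS1} as completed in \cite[\S4.1]{BE}; see \cite[\S2.4]{GGS} for the case $\gh=\C^n$.

\begin{Theorem}
\label{morita}
If $c$ is good then $\Hc e\Hc=\Hc$. Hence multiplication $\Hc e\otimes_AeM\to M$ is an isomorphism for every $\Hc$-module $M$.
\end{Theorem}

\subsection{}
Put $R=\C[x_1,\dots,x_n]$, $\partial_i=\partial/\partial x_i$ and $\delta=\prod_{i<j}(x_i-x_j)$. Write $\bar w$ for the automorphism of $R$ which permutes the variables by $w$. Let $P$ be the Dunkl representation $M_{(1^n)}$. This is the space $R$, on which $x_i$ acts by multiplication and
\[
w\mapsto\sgn(w)\,\bar w,\qquad y_i\mapsto\partial_i+c\sum_{j\ne i}\frac{1}{x_i-x_j}(1-\bar s_{ij}).
\]
It is a free $R^W$-module of rank $n!$, and $eP=\delta R^W$. Define
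\[
\varepsilon\colon P\to R^W,\qquad \varepsilon(p)=\delta^{-1}(e\cdot p).
\]
The $R^W$-bilinear form $(f,p)\mapsto\varepsilon(fp)$ is perfect. Indeed by the graded Nakayama lemma this can be checked modulo the invariants of positive degree. There it is Poincar\'e duality for the coinvariant algebra, whose top degree is spanned by $\delta$. We use it to identify
\begin{equation}
\label{frob}
\Hom_{R^W}(P,R^W)=R .
\end{equation}

\subsection{}
Take $q_k=\frac1k\sum_ix_i^k$, for $1\le k\le n$, as coordinates on $\gh/W$. Let $D=\mathcal D(\gh/W)$, filtered by order, so that $\gr D=R^W[\xi_1,\dots,\xi_n]$ where $\xi_k$ is the symbol of $\partial/\partial q_k$. Set
\[
\phi(t)=\xi_1+\xi_2t+\dots+\xi_nt^{n-1}.
\]
Let $E=D\otimes_{R^W}\Hom_{R^W}(P,R^W)$ be the left $D$-module of differential operators from the $R^W$-module $P$ to $R^W$, with its order filtration $F_\bullet E$. By (\ref{frob}),
\[
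\gr E=S,\qquad\text{where } S=\C[x_1,\dots,x_n,\xi_1,\dots,\xi_n].
\]

\begin{lemma}
\label{symbols}
For any $c$, composition of operators makes $E$ a $(D,\Hc)$-bimodule with the following properties.
\begin{enumerate}
\item The group $W$ preserves the filtration. On $S$ an element $w$ acts by $\bar w^{-1}$, fixing the $\xi_k$.
\item We have $(F_mE)y_i\subseteq F_{m+1}E$, and the induced map on $S$ is multiplication by $\phi(x_i)$.
\item The formula $\rho(a)(f)=\delta^{-1}a(\delta f)$ defines a homomorphism $\rho\colon A\to D$, and $Ee\cong D$ as $(D,A)$-bimodules, where $A$ acts on $D$ through $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $x_i$ and $w$ on $P$ are $R^W$-linear, and $[y_i,g]=\partial_i(g)$ for $g\in R^W$. Hence $y_i$ is a differential operator of order one on the $R^W$-module $P$, with symbol
\[
\sum_k\partial_i(q_k)\,\xi_k=\phi(x_i).
\]
Thus $\Hc$ acts on $P$ by differential operators, which gives the bimodule structure and (2). Since $ew=e$, we have
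\[
\varepsilon\big(f\,(w\cdot p)\big)=\varepsilon\big(w\cdot(\bar w^{-1}(f)\,p)\big)=\varepsilon\big(\bar w^{-1}(f)\,p\big),
\]
which is (1). Finally $Ee$ consists of the operators which factor through the direct summand $eP\cong R^W$. So $d\mapsto d\circ\varepsilon$ identifies $D$ with $Ee$, and $\varepsilon\circ a=\rho(a)\circ\varepsilon$ for $a\in A$.
\end{proof}

\section{Localization on the cyclic locus.}
\label{HC}

\subsection{}
Let $V=\C^n$, $\Lieg=\mathfrak{gl}(V)$, $G=\mathrm{PGL}(V)$ and $\X=\Lieg\times\mathbb P(V)$. Let $\mathcal D_{\X,c}$ be the sheaf of twisted differential operators on $\X$ which acts on local functions of $(X,v)\in\Lieg\times(V\setminus0)$ homogeneous of degree $nc$ in $v$.\footnote{The sign of the twist varies in the literature. Ours is that of \cite{GG}, for which the reduction is $e\Hc e$. The same twist is labelled $-c$ in \cite{GGS}.} Write $\mathcal D_c(\X)$ for its global sections and $\Lieg_c$ for the image in them of $\mathfrak{sl}(V)$. The algebra
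\[
Q=\big(\mathcal D_c(\X)/\mathcal D_c(\X)\Lieg_c\big)^{G}
\]
acts on the right of $\mathcal L_c=\mathcal D_{\X,c}/\mathcal D_{\X,c}\Lieg_c$. We identify $\C[\Lieg]^G$ with $R^W$ by restriction to diagonal matrices, and put $\Delta_\Lieg=\sum_{i,j}\partial_{X_{ij}}\partial_{X_{ji}}$ and $L=\sum_iy_i^2$.

\begin{Theorem}[{\cite[Theorem 1.5]{GG}; see also \cite[\S\S6--7]{EG}}]
For every $c$ the deformed Harish-Chandra homomorphism is an algebra isomorphism $\Phi_c\colon Q\to A$. It sends $f\in R^W$ to $fe$ and $\Delta_\Lieg$ to $Le$.
\end{Theorem}

The localization of an $A$-module $N$ is defined by means of $\Phi_c$ as
\[
\Loc(N)=\mathcal L_c\otimes_AN .
\]

\subsection{}
\label{strata}
Let $\Xreg\subset\X$ be the open set where $v$ is cyclic for $X$, that is, where
\[
s(X,v)=\det(v,Xv,\dots,X^{n-1}v)
\]
is nonzero. In the basis $v,Xv,\dots,X^{n-1}v$ the operator $X$ is a companion matrix, so $\Xreg\cong G\times\gh/W$ equivariantly. For $\mu\vdash n$ let $\Sigma_\mu\subset\gh/W$ be the stratum on which the coordinates have multiplicities $\mu$, and let $C_\mu\subset T^*(\gh/W)$ be the closure of its conormal bundle. Then $\Lambda_\mu=G\times C_\mu\subset T^*\Xreg$ is the closure of the conormal bundle to $G\times\Sigma_\mu$.

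For $N$ in category $\mathcal O$, the representation $KZ_\mu(N)$ of \cite[\S5.3]{M} is by definition, up to a rank one twist, the local system obtained by microlocalizing $\Loc(N)$ along $\Lambda_\mu$. As with any holonomic module, the rank of this local system is the multiplicity of $\Lambda_\mu$ in the characteristic cycle \cite[Chapter 3]{K1}. We need nothing further about these functors.

\subsection{}
The function $s$ is $\mathrm{SL}(V)$-invariant and has degree $n$ in $v$. Therefore $u\mapsto s^{-c}us^c$ identifies $\mathcal D_{\X,c}|_{\Xreg}$ with $\mathcal D_{\Xreg}$, and takes $\Lieg_c$ to the vector fields generating the action of $G$. It follows that
\begin{equation}
\label{descent}
\mathcal L_c|_{\Xreg}\cong\mathcal O_G\boxtimes D .
\end{equation}
An element $u\in Q$ is an invariant section of this sheaf, so equals $1\boxtimes\mathfrak R(u)$ for a unique $\mathfrak R(u)\in D$, and it acts by right multiplication by $\mathfrak R(u)$. Applying $u$ to invariant functions shows that $\mathfrak R\colon Q\to D$ is the radial parts homomorphism:
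\[
\mathfrak R(u)(f)=s^{-c}u(s^cf),\qquad f\in R^W.
\]
The next lemma is a form of the usual description of $\Phi_c$ by radial parts. We check it directly, since the normalization is what distinguishes $\lambda$ from its transpose in the final formula.

\begin{lemma}
\label{radial}
We have $\mathfrak R=\rho\circ\Phi_c$.
\end{lemma}

\begin{proof}
Since $[L,x_i]=2y_i$ and $[L,y_i]=0$, the symbol of $(\operatorname{ad}L)^b(\sum_ix_i^{a+b})$ is a nonzero multiple of $\sum_ix_i^ay_i^b$. These polarized power sums generate $\gr A=\C[x,y]^W$ by Weyl's theorem, so $R^We$ and $Le$ generate $A$. The two homomorphisms agree on $R^W$, and it remains to compare $\mathfrak R(\Delta_\Lieg)$ with $\rho(Le)$. Put
\[
\Delta=\sum_i\partial_i^2,\qquad \theta=\delta^{-1}\sum_i\partial_i(\delta)\,\partial_i=\sum_{i<j}\frac{\partial_i-\partial_j}{x_i-x_j},
\]
and let $f\in R^W$.

The polynomial $\mathfrak R(\Delta_\Lieg)(1)$ is homogeneous of degree $-2$, so $\Delta_\Lieg(s^c)=0$. At a diagonal matrix the gradient of $f$ is diagonal, $s=\pm\delta v_1\cdots v_n$, and classically $\Delta_\Lieg f=\Delta f+2\theta f$. The Leibniz rule then gives
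\[
\mathfrak R(\Delta_\Lieg)f=\Delta f+2\theta f+2c\,\theta f .
\]

In $P$ we have $y_i\delta=(1+2c)\partial_i(\delta)$. Also $L\delta=0$, as it is alternating and of smaller degree than $\delta$. Moreover
\[
[L,f]=2\sum_i\partial_i(f)\,y_i+\Delta f+c\sum_{i\ne j}\frac{\partial_if-\partial_jf}{x_i-x_j}\,\bar s_{ij}.
\]
Applying this to $\delta$ gives $\rho(Le)f=2(1+2c)\theta f+\Delta f-2c\,\theta f$. Thus both operators equal $\Delta+2(1+c)\theta$.
\end{proof}

\begin{prop}
\label{reduction}
If $c$ is good, then for every $\Hc$-module $M$,
\[
\Loc(eM)|_{\Xreg}\cong\mathcal O_G\boxtimes(E\otimes_{\Hc}M).
\]
\end{prop}

\begin{proof}
By (\ref{descent}) and Lemma \ref{radial} the left side is $\mathcal O_G\boxtimes(D\otimes_AeM)$, with $A$ acting on $D$ through $\rho$. By Lemma \ref{symbols}(3) and Theorem \ref{morita},
\[
D\otimes_AeM\cong E\otimes_{\Hc}\Hc e\otimes_AeM\cong E\otimes_{\Hc}M. \qedhere
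\]
\end{proof}

\section{Characteristic cycles of standard modules.}
\label{cycles}

\subsection{}
We regard a point of $\Spec S$ as a pair $(x,\phi)$, consisting of a point of $\gh$ and a polynomial of degree less than $n$. The quotient by $W$ is a finite map $\pi\colon\Spec S\to T^*(\gh/W)$. Set
\[
I=(\phi(x_1),\dots,\phi(x_n))\subset S,\qquad \Gamma=\Spec S/I .
\]

\begin{lemma}
\label{geometry}
The scheme $\Gamma$ has pure dimension $n$ and is generically reduced. Its image under $\pi$ is $\bigcup_\mu C_\mu$, and its fibre over a general point of $C_\mu$ is the $W$-set $W/W_\mu$.
\end{lemma}

\begin{proof}
Let $B$ be a partition of the set $\{1,\dots,n\}$ into $\ell$ blocks, of sizes $\mu_1\ge\dots\ge\mu_\ell$. Let $\Gamma_B\subset\Gamma$ be the locus where $x_i=x_j$ exactly when $i$ and $j$ lie in the same block, and write $z_1,\dots,z_\ell$ for the distinct values taken on the blocks. The equations of $\Gamma$ become
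\begin{equation}
\label{roots}
\phi(z_1)=\dots=\phi(z_\ell)=0,
\end{equation}
which are $\ell$ independent linear conditions on $\phi$. So $\Gamma_B$ is a vector bundle of rank $n-\ell$ over an open subset of $\C^\ell$. Hence the closures of the $\Gamma_B$ are the irreducible components of $\Gamma$, and all have dimension $n$.

Each $\Gamma_B$ contains a point at which the Jacobian of $\phi(x_1),\dots,\phi(x_n)$ has rank $n$. If $\ell<n$, take $\phi(t)=\prod_j(t-z_j)$; the derivatives in $x$ form the invertible matrix $\operatorname{diag}(\phi'(x_i))$. If $\ell=n$, the derivatives in $\xi$ form an invertible Vandermonde matrix. Thus $\Gamma$ is generically reduced.

The $z_j$ are \'etale coordinates on $\Sigma_\mu$, and the covector $\sum_k\xi_k\,dq_k$ restricts there to $\sum_j\mu_j\phi(z_j)\,dz_j$. So (\ref{roots}) says precisely that this covector is conormal to $\Sigma_\mu$, and $\pi(\Gamma_B)$ is the conormal bundle. The fibre of $\Gamma$ over any point of this bundle is the orbit $W\cdot x\cong W/W_\mu$.
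\end{proof}

\subsection{}
Put $J=\sum_iEy_i$. The definition of the standard module gives
\begin{equation}
\label{presentation}
E\otimes_{\Hc}M_\lambda=(E/J)\otimes_{\C[W]}\tau_\lambda .
\end{equation}

\begin{lemma}
\label{koszul}
For the filtration induced from $E$ we have $\gr(E/J)=S/I$.
\end{lemma}

\begin{proof}
By Lemma \ref{symbols}(2), $I\subseteq\gr J$. Conversely, let $0\ne u=\sum_iu_iy_i$ with all $u_i\in F_mE$ and $m$ as small as possible. Write $\sigma(u_i)$ for the image of $u_i$ in $\gr_mE$. If $\sum_i\sigma(u_i)\phi(x_i)\ne0$, then it is the symbol of $u$, which therefore lies in $I$.

Suppose this sum vanishes. The $n$ elements $\phi(x_i)$ cut out a subscheme of codimension $n$ in affine space, so their Koszul complex is exact in positive degrees. Hence $\sigma(u_i)=\sum_ja_{ij}\phi(x_j)$ for some $a_{ij}=-a_{ji}\in\gr_{m-1}E$. Choose lifts $\tilde a_{ij}=-\tilde a_{ji}\in F_{m-1}E$. Since the $y_i$ commute,
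\[
u=\sum_i\Big(u_i-\sum_j\tilde a_{ij}y_j\Big)y_i .
\]
The new coefficients lie in $F_{m-1}E$, contrary to the choice of $m$.
\end{proof}

\subsection{}
We can now prove the main result. Here $\le$ is the dominance order.

\begin{Theorem}
\label{main}
Let $c$ be good; in particular $c$ may be any number outside $\mathscr Y$. Then for every $\lambda\vdash n$,
\[
\CC\big(\Loc(eM_\lambda)|_{\Xreg}\big)=\sum_{\mu\le\lambda}K_{\lambda,\mu}[\Lambda_\mu].
\]
Consequently $\dim KZ_\mu(eM_\lambda)=K_{\lambda,\mu}$ for all $\mu\vdash n$.
\end{Theorem}

\begin{proof}
By Proposition \ref{reduction} it is enough to show that the $D$-module (\ref{presentation}) has characteristic cycle $\sum_\mu K_{\lambda,\mu}[C_\mu]$. Give it the filtration induced from $E/J$. The functor $-\otimes_{\C[W]}\tau_\lambda$ is exact, so by Lemmas \ref{symbols}(1) and \ref{koszul} the associated graded module is
\[
(S/I)\otimes_{\C[W]}\tau_\lambda\cong(\pi_*\mathcal O_\Gamma\otimes\tau_\lambda)^W .
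\]
This is finitely generated over $\gr D=S^W$, so the filtration is good.

By Lemma \ref{geometry} this sheaf is supported on $\bigcup_\mu C_\mu$. Over a neighbourhood of a general point of $C_\mu$ the scheme $\Gamma$ is reduced, and hence is a finite \'etale covering of $C_\mu$, with fibre $W/W_\mu$. There our sheaf is a vector bundle on $C_\mu$, of rank
\[
\dim(\C[W/W_\mu]\otimes\tau_\lambda)^W=\dim\tau_\lambda^{W_\mu}.
\]
By Young's rule this is $K_{\lambda,\mu}$, which vanishes unless $\mu\le\lambda$ \cite[I.6--7]{Mac}. The last assertion follows from \S\ref{strata}.
\end{proof}

\begin{example}
For $n=2$ the scheme $\Gamma$ has two components. On $\{\xi_1=\xi_2=0\}$ the group acts generically freely, while $\{x_1=x_2,\ \xi_1+\xi_2x_1=0\}$ is fixed pointwise. So the trivial representation gives $[C_{(1,1)}]+[C_{(2)}]$, and the sign representation gives $[C_{(1,1)}]$.
\end{example}

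\begin{remark}
The ideals $\big(\prod_i(x-x_i),\,y-\phi(x)\big)\subset\C[x,y]$ identify $T^*(\gh/W)$ with an open subset of $\Hil$. The Gan--Ginzburg cycle of a module in category $\mathcal O$ is supported on Grojnowski's Lagrangian $\bigcup_\mu Z_\mu$ \cite{Gr}, and $Z_\mu$ is the closure of $C_\mu$. Thus the theorem determines the whole cycle of $eM_\lambda$ on the Hilbert scheme, namely $\sum_\mu K_{\lambda,\mu}[Z_\mu]$.
\end{remark}

\begin{remark}
Some condition on $c$ is necessary. At $c=-1/2$ the vector $\delta\in P$ is fixed by $W$ and killed by the $y_i$. It defines a map $M_{(n)}\to M_{(1^n)}$ which induces an isomorphism $eM_{(n)}\cong eM_{(1^n)}$, so the formula cannot hold for both partitions.
\end{remark}

\end{document}
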